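\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Relative $\A^1$-cylinders without the Minimal Model Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Kishimoto proved, by running a relative Minimal Model Program,
that a family $f:X\to S$ whose general closed fibers contain vertically maximal
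$\A^1$-cylinders over non uniruled varieties contains an $\A^1$-cylinder
relative to $S$. We give a short proof in which the base of this cylinder is an
open subset of a Hilbert scheme. It needs no normality assumption, and only a
dense set of cylindrical fibers. We also shorten the proof of their theorem on
the existence of relative cylinders after an \'etale base change.
\end{abstract}

\maketitle

\section*{Introduction}

An $\A^1$-cylinder in an algebraic variety is a nonempty open subset isomorphic
to a product $Z\times\A^1$. When the closed fibers of a morphism $f:X\to S$
contain such cylinders, one may ask whether $X$ contains a cylinder
\emph{over $S$}, that is, whether there is an open embedding of $S$-schemes
$Z\times\A^1\hookrightarrow X$ for some $S$-variety $Z$. Complex conic bundles
without rational section show that the answer can be negative.

This obstruction disappears after a base change. For families of smooth affine
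surfaces, this was shown by Gurjar, Masuda and Miyanishi \cite{GMM} when the
fibers carry $\A^1$-fibrations over affine curves, and by Dubouloz and
Kishimoto \cite{DK16} without that restriction. The following statement, valid
in every dimension, is \cite[Theorem 1]{DK}, where the varieties are taken
geometrically integral.

\begin{thm}\label{thm:BaseChange}
Let $f:X\to S$ be a dominant morphism of integral varieties over an uncountable
field $k$ of characteristic zero. If the general closed fibers of $f$ contain
$\A^1$-cylinders, then $X\times_ST$ contains an $\A^1$-cylinder over $T$ for
some \'etale morphism $T\to S$.
\end{thm}

The main result of Dubouloz and Kishimoto \cite[Theorem 2]{DK} gives conditions
under which no base change is needed. The cylinders in the fibers should have
non uniruled bases, and they should be \emph{vertically maximal}: their generic
affine line cannot be completed to a projective line inside the fiber (see
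Definition \ref{def:VertMax}). We prove it in the following form.

\begin{thm}\label{thm:Main}
Let $f:X\to S$ be a morphism of varieties over a field $k$ of characteristic
zero, and let $\Sigma$ be a Zariski dense set of closed points of $S$. Assume
that for every $s\in\Sigma$, there is a vertically maximal $\A^1$-cylinder
$U_s\simeq Z_s\times\A^1$ in $X_s$ whose base is a non uniruled
$\kappa(s)$-variety. Then $X$ contains an $\A^1$-cylinder over $S$.
\end{thm}

The statement in \cite{DK} is the case where $X$ and $S$ are normal and $\Sigma$
consists of all closed points of a dense open subset. Its proof runs a Galois
equivariant relative Minimal Model Program \cite{BCHM}, follows the cylinders
through it using theorems of Hacon and McKernan \cite{HM}, and returns from a
projective model to $X$ by a uniqueness theorem for cylinders. The earlier case
of affine surfaces \cite[Theorem 10]{DK16} rests instead on the existence of
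maximal rationally connected fibrations in families \cite[IV.5.9]{Ko}.

Our proof uses neither minimal models nor rational connectedness. After
replacing $X$ by an open subset, we write $X=Y\setminus\Delta$ with $Y$ smooth
and projective over $S$. In the fibers of $Y\to S$, we consider all smooth
rational curves which have trivial normal bundle and meet $\Delta$ in one
reduced point. Their universal family is \'etale over $Y$, so the points lying
on two of these curves form an \emph{open} subset of $Y$. This subset misses
the given cylinders, because their bases are not uniruled. Hence it is empty.
The universal family is therefore an open subset of $Y$, and removing $\Delta$
from it leaves an $\A^1$-bundle. The construction takes place over $k$, so no
descent is required. Apart from Chow's lemma and resolution of singularities,
which are also used in \cite{DK}, the only substantial tool is the Hilbert
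scheme with its smoothness criterion.

The closest antecedent of this argument is \cite[Lemma 2.1(3)]{GMM}. There, in a
one parameter family of smooth projective surfaces, a smooth rational curve of
self-intersection zero is spread into a $\PP^1$-fibration by means of the
Hilbert scheme, with no base change if the algebraically equivalent curves in
its fiber do not cross it. Lemmas \ref{lem:Constant}, \ref{lem:Completion} and
\ref{lem:Family} below are forms of standard facts on rational curves
(cf.\ \cite[II.3, IV.1, VI.1]{Ko}), which we prove as we need them. The remark
that a cylinder can be shrunk away from subsets of codimension two, and from
uniruled divisors if its base is not uniruled, is already exploited in
\cite{DK}. For Theorem \ref{thm:BaseChange} we choose a closed fiber as in
\cite{DK16,DK}, and replace the specialization argument of \cite{DK} by the
known identification of this fiber with the geometric generic one
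(cf.\ \cite[Lemma 2.1]{Vi}).

Section one fixes conventions and states the results that we quote. Section two
deals with cylinders over non uniruled varieties and the rational curves
attached to them. Theorems \ref{thm:BaseChange} and \ref{thm:Main} are proved,
independently of each other, in sections three and four.

\section{Preliminaries}

All fields have characteristic zero. A variety is a nonempty reduced separated
scheme of finite type over a field. (Separatedness is implicit in \cite{DK},
where Nagata completions are used.) To \emph{shrink} a variety is to replace it
by a nonempty open subset. We use freely generic flatness, generic smoothness,
semicontinuity, and the theorem on the dimension of general fibers.

\subsection{Recollection on uniruledness}

An integral variety $Z$ over a field $\kappa$ is \emph{uniruled} if there is a
dominant rational map $B\times\PP^1\dashrightarrow Z$ with $B$ a
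$\kappa$-variety of dimension $\dim Z-1$, and \emph{non uniruled} otherwise.
This property is birational. We do not require $Z$ or $B$ to be geometrically
integral. If $Z$ is non uniruled, then so is every irreducible component of
$Z_{\overline\kappa}$. Indeed, a map $B\times\PP^1\dashrightarrow
Z_{\overline\kappa}$ dominating a component is defined over a finite extension
$\kappa'$ of $\kappa$, and can then be composed with $Z_{\kappa'}\to Z$.

\begin{lem}\label{lem:Constant}
Let $B$ and $Z$ be smooth integral varieties of the same dimension over an
algebraically closed field, and let $q:\Omega\to Z$ be a smooth morphism defined
on an open subset $\Omega$ of $B\times\PP^1$. If $Z$ is not uniruled, then $q$
is constant on $\Omega\cap(\{b\}\times\PP^1)$ for every closed point $b\in B$.
\end{lem}

\begin{proof}
Otherwise, the characteristic being zero, there is a point $x=(b,t)\in\Omega$
such that $dq_x$ does not vanish on $T_t\PP^1$. The kernel of $dq_x$ is one
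dimensional, so it projects onto a line $\ell\subset T_bB$. Choose a smooth
locally closed hypersurface $B'\subset B$ through $b$ with
$\ell\not\subset T_bB'$. The restriction $B'\times\PP^1\dashrightarrow Z$ of $q$
has bijective differential at $x$. It is thus dominant, and $Z$ is uniruled.
\end{proof}

\subsection{Projective models and Hilbert schemes}

We rely on the following classical theorems.

\begin{enumerate}
\item[(C)] (Chow's lemma \cite[II, 5.6.1]{EGA}) Every integral variety $X$ is
the target of a proper birational morphism from a quasi-projective variety. If
$X$ is smooth, this morphism is an isomorphism over the points of codimension
one. So $X\setminus F$ is quasi-projective for some closed subset $F$ of
codimension at least two.

\item[(R1)] (Hironaka \cite{Hi}) If $X$ is a smooth dense open subset of an
integral variety $\overline X$, there is a projective birational morphism
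$Y\to\overline X$, which is an isomorphism over $X$, such that $Y$ is smooth and
$Y\setminus X$ is the support of a divisor.

\item[(R2)] (Hironaka \cite{Hi}) A rational map from a smooth integral
projective variety to a projective variety becomes a morphism after finitely
many blow-ups with smooth centers of codimension at least two.

\item[(G)] (Grothendieck \cite[\S3, \S5]{Gr}, see also \cite[I.1, I.2]{Ko}) For
a smooth projective morphism of varieties $Y\to S$, the Hilbert scheme
$\Hilb(Y/S)$ exists, and is separated and locally of finite type over $S$. Let
$C$ be a smooth closed subscheme of a geometric fiber $Y_{\overline s}$, with
normal bundle $N$. Then the tangent space of $\Hilb(Y/S)_{\overline s}$ at $[C]$
is $H^0(C,N)$, and $\Hilb(Y/S)$ is smooth over $S$ at $[C]$ if $H^1(C,N)=0$.
\end{enumerate}

\section{$\A^1$-cylinders over non uniruled varieties}

\begin{defn}[\cite{DK}]\label{def:VertMax}
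Let $Z$ be an integral variety with generic point $\xi$. A cylinder
$Z\times\A^1$ in a scheme $V$ is \emph{vertically maximal} if the morphism
$\xi\times\A^1\to V$ has no extension to a morphism $\xi\times\PP^1\to V$.
\end{defn}

This property persists when $Z$ is shrunk, and when $V$ is replaced by an open
subset containing the cylinder.

\subsection{$\A^1$-cylinders and $\PP^1$-cylinders}

\begin{lem}\label{lem:Completion}
Let $V$ be a smooth projective variety over a field $\kappa$, and let
$Z\times\A^1\hookrightarrow V$ be a cylinder with $Z$ non uniruled. After
shrinking $Z$, it extends to an open embedding $Z\times\PP^1\hookrightarrow V$.
\end{lem}

\begin{proof}
We may assume that $V$ is integral and that $Z$ is affine, with projective
closure $\overline Z$. By (R2), the projection $V\dashrightarrow\overline Z$
becomes a morphism $p:V'\to\overline Z$ after a sequence of blow-ups
$\sigma:V'\to V$ with smooth centers. Each component of the exceptional locus
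$E$ of $\sigma$ has dimension $\dim V-1=\dim Z$ and is birational to a product
with $\PP^1$. None of them can dominate $\overline Z$, which is not uniruled.
Shrink $Z$ so that it misses $p(E)$. Then $\sigma$ restricts to an open
embedding $p^{-1}(Z)\hookrightarrow V$.

The generic fiber of $p$ is a regular projective curve over the function field
$\kappa(Z)$, and its own function field is $\kappa(Z)(t)$, where $t$ is the
coordinate of $\A^1$. It is therefore the projective line with coordinate $t$.
After shrinking $Z$ again, this identification extends to an isomorphism
$Z\times\PP^1\simeq p^{-1}(Z)$. The resulting open embedding in $V$ agrees with
the given one generically, hence on all of $Z\times\A^1$.
\end{proof}

\subsection{The family of $\Delta$-lines}

In the rest of this section, $Y\to S$ is a smooth projective morphism between
smooth integral $k$-varieties, and $\Delta$ is an effective divisor on $Y$.

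\begin{defn}
A \emph{$\Delta$-line} is a closed subscheme $C\simeq\PP^1$ of a geometric fiber
$Y_{\overline s}$ such that the normal bundle $N$ of $C$ in $Y_{\overline s}$ is
trivial and the scheme $C\cap\Delta_{\overline s}$ is a single reduced point.
\end{defn}

\begin{lem}\label{lem:Family}
The $\Delta$-lines are the geometric points of a possibly empty open subscheme
$H$ of $\Hilb(Y/S)$, which is smooth over $S$. Let $\cC\subset H\times_SY$ be
the universal family and let $e:\cC\to Y$ be the projection. Then:

a) Zariski locally on $H$, the pair $(\cC,e^{-1}(\Delta))$ is isomorphic to
$(H\times\PP^1,H\times\{\infty\})$.

b) The morphism $e$ is separated and \'etale.
\end{lem}

\begin{proof}
In a flat projective family, being a smooth geometrically connected curve of
genus zero is an open condition. Among such curves $C$, not being contained in
$\Delta$ is an open condition, and the degree $\Delta\cdot C$ is locally
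constant. When this degree is one, the bundle $N$, which is a sum of line
bundles, is trivial if and only if $H^0(C,N(-\Delta))=H^1(C,N(-\Delta))=0$. This
is an open condition by semicontinuity. So $H$ is open. It is smooth over $S$ by
(G), since $H^1(\PP^1,\mathcal O)=0$.

The subscheme $e^{-1}(\Delta)$ is a relative effective Cartier divisor of degree
one on $\cC\to H$, that is, a section. A smooth proper family of curves of genus
zero with a section is the projectivization of a vector bundle of rank two, the
section being given by a line subbundle. This proves a).

The morphism $e$ is separated by (G). Since $\cC$ and $Y$ are smooth over $S$,
it is \'etale provided that its differential along the fibers is bijective at
every geometric point $c=([C],y)$. This follows from the commutative diagram
with exact rows
\[
\begin{tikzcd}
0\arrow[r] & T_yC\arrow[r]\arrow[d,equal]
 & T_c\,\cC_{\overline s}\arrow[r]\arrow[d,"de"]
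 & H^0(C,N)\arrow[r]\arrow[d,"\mathrm{ev}_y"] & 0\\
0\arrow[r] & T_yC\arrow[r] & T_yY_{\overline s}\arrow[r] & N|_y\arrow[r] & 0,
\end{tikzcd}
\]
in which the evaluation map $\mathrm{ev}_y$ is bijective because $N$ is trivial.
\end{proof}

\subsection{Uniqueness of $\Delta$-lines}

\begin{lem}\label{lem:Unique}
Let $s\in S$ be a closed point and let $\overline s$ be the spectrum of an
algebraic closure of $\kappa(s)$. Assume that $Y_s$ has an open subset
$Z\times\PP^1$ with $Z$ smooth and non uniruled. Then every $\Delta$-line
$C\subset Y_{\overline s}$ through a closed point $(z,t)$ of
$Z_{\overline s}\times\PP^1$ is equal to $\{z\}\times\PP^1$.
\end{lem}

\begin{proof}
Let $Z'$ be the component of $Z_{\overline s}$ containing $z$. It is not
uniruled. Let $B$ be a connected affine neighborhood of $[C]$ in
$H_{\overline s}$ over which $\cC$ is trivial. By Lemma \ref{lem:Family}, $B$ is
smooth and $e$ induces an \'etale morphism $B\times\PP^1\to Y_{\overline s}$.
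The inverse image $\Omega$ of $Z'\times\PP^1$ is nonempty, so $\dim B=\dim Z'$,
and the composition $\Omega\to Z'\times\PP^1\to Z'$ is smooth. By Lemma
\ref{lem:Constant}, the dense open subset $C\cap(Z'\times\PP^1)$ of $C$ lies in
$\{z\}\times\PP^1$. These two integral complete curves therefore coincide.
\end{proof}

\section{Proof of Theorem \ref{thm:BaseChange}}

Shrink $S$ so that $S=\Spec A$ and every closed fiber of $f$ contains a
cylinder. The morphism $f$ comes by extension of scalars from a morphism
$X_0\to S_0=\Spec A_0$ of varieties over a countable subfield $k_0$ of $k$. Let
$L_0\subset L$ be the fraction fields of $A_0\subset A$. Since $k$ is
uncountable, there is a $k_0$-embedding $i:L_0\hookrightarrow\overline k$. It
induces a $k$-homomorphism $A=A_0\otimes_{k_0}k\to\overline k$, whose kernel is
a closed point $s$ of $S$. Hence
\[
X_0\times_{S_0,\,i}\Spec\overline k\;\simeq\;X_s\otimes_{\kappa(s)}\overline k
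\]
contains a cylinder over $\overline k$.

The fields $\overline k$ (via $i$) and $\overline L$ are algebraically closed
extensions of the countable field $L_0$, with the same uncountable cardinality.
So they have the same transcendence degree over $L_0$, and by Steinitz's theorem
they are isomorphic over $L_0$. Extending scalars along such an isomorphism, we
find a cylinder over $\overline L$ in
\[
X_0\times_{S_0}\Spec\overline L\;\simeq\;X\times_S\Spec\overline L .
\]
In characteristic zero, $\overline L$ is the filtered union of its \'etale
$A$-subalgebras. The base of this cylinder and its open embedding are thus
defined over the spectrum $T$ of one of them \cite[IV, 8.8.2 and 8.10.5]{EGA}.
This gives a cylinder over $T$ in $X\times_ST$. \qed

\section{Proof of Theorem \ref{thm:Main}}

We begin with complements of divisors in smooth projective families. The general
case will follow by passing to an open subset of $X$.

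\subsection{Case of a smooth projective family}

\begin{prop}\label{prop:Projective}
Let $Y\to S$ be a smooth projective morphism between smooth integral
$k$-varieties, and let $\Delta\subset Y$ be an effective divisor whose fibers
over $S$ are reduced. Assume that for every $s$ in a dense set $\Sigma$ of
closed points, $Y_s\setminus\Delta_s$ contains a vertically maximal cylinder
$Z_s\times\A^1$ with $Z_s$ non uniruled. Then the scheme $H$ of $\Delta$-lines
is nonempty, the morphism $e:\cC\to Y$ is an open embedding, and
$Y\setminus\Delta$ contains an $\A^1$-cylinder over $S$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Completion}, we can shrink each $Z_s$ so that it is smooth and
the cylinder extends to an open subset $P_s=Z_s\times\PP^1$ of $Y_s$. The
reduced closed subscheme $\Delta_s\cap P_s$ of $P_s$ is contained in
$Z_s\times\{\infty\}$. By vertical maximality it contains the generic point of
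$Z_s\times\{\infty\}$, so the two are equal. The geometric fibers of
$P_s\to Z_s$ are therefore $\Delta$-lines, and $H$ is nonempty.

Let $R$ be the complement of the diagonal in $\cC\times_Y\cC$. Its geometric
points are the pairs of distinct $\Delta$-lines together with a common point.
Since $e$ is separated and \'etale, $R$ is open in $\cC\times_Y\cC$ and \'etale
over $Y$. So its image $W$ is open in $Y$. By Lemma \ref{lem:Unique},
\[
P_s\subset Y\setminus W\qquad\text{for every }s\in\Sigma .
\]
If $W$ were nonempty, we would have $\dim(Y\setminus W)<\dim Y$. The fibers of
$Y\setminus W$ over some dense open subset of $S$ would then have dimension less
than $\dim Y-\dim S=\dim P_s$. This is impossible, because $\Sigma$ meets every
dense open subset. Hence $R$ is empty. Thus $e$ is an \'etale monomorphism, that
is, an open embedding \cite[IV, 17.9.1]{EGA}.

Finally, let $Z$ be a nonempty affine open subset of $H$ over which the pair
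$(\cC,e^{-1}(\Delta))$ is trivial, as in Lemma \ref{lem:Family} a). Then $e$
restricts to an open embedding of $S$-schemes
$Z\times\A^1\hookrightarrow Y\setminus\Delta$.
\end{proof}

\begin{rem}
The proof shows that each of the given cylinders $Z_s\times\A^1$, once its base
is shrunk, is a union of fibers of the single $\A^1$-bundle
$\cC\setminus e^{-1}(\Delta)\to H$.
\end{rem}

\subsection{General case}

Let $f:X\to S$ and $\Sigma$ be as in Theorem \ref{thm:Main}. We are free to
shrink $S$ and the $Z_s$, to replace $\Sigma$ by a dense subset, and to replace
$X$ by an open subset containing the cylinders $U_s$, $s\in\Sigma$. These
operations preserve the hypotheses, and a cylinder over $S$ in an open subset of
$X$ is one in $X$.

\smallskip
\emph{Reduction to the smooth integral case.} Shrink $S$ so that it is smooth,
integral and affine, and so that $f$ is flat. Shrink each $Z_s$ so that it is
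smooth. Then $f$ is smooth at every point of $U_s$, and we replace $X$ by the
smooth locus of $f$. Each $U_s$ is irreducible, so it lies in one of the
finitely many connected components of $X$. Since $S$ is irreducible, one
component contains $U_s$ for a dense set of $s\in\Sigma$. We replace $X$ by this
component, and put $n=\dim X-\dim S$, so that $\dim Z_s=n-1$.

\smallskip
\emph{Reduction to the quasi-projective case.} By (C), $X\setminus F$ is
quasi-projective for a closed subset $F$ of codimension at least two. After
shrinking $S$, every fiber $F_s$ has dimension at most $n-2$, so $F_s\cap U_s$
does not dominate $Z_s$. Shrink $Z_s$ so that $U_s$ misses $F$, and replace $X$
by $X\setminus F$.

\smallskip
\emph{Conclusion.} Now $X$ is a locally closed subvariety of some
$\PP^N\times S$. Applying (R1) to its closure, we write $X=Y\setminus\Delta$,
where $Y$ is a smooth integral variety, projective over $S$, and $\Delta$ is a
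reduced divisor. In characteristic zero, the generic fiber of $Y\to S$ is smooth
and that of $\Delta\to S$ is geometrically reduced. So after a last shrinking of
$S$, the morphism $Y\to S$ is smooth and all fibers of $\Delta\to S$ are reduced
\cite[IV, 9.7.7]{EGA}. By Proposition \ref{prop:Projective}, $X$ contains an
$\A^1$-cylinder over $S$. \qed

\end{document}
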